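\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A single graph separating rainbow and ordinary extremal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rainbow extremal number $\ex^*(n,H)$, introduced by Keevash, Mubayi, Sudakov, and Verstra\"ete in 2007, is the largest number of edges in a properly edge-colored $n$-vertex graph with no rainbow copy of $H$. We settle the question of whether it always has the same order of magnitude as $\ex(n,H)$: there is a connected bipartite graph $H$ for which the two differ by a power of $n$.
\end{abstract}

\maketitle

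\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. An edge-coloring is \emph{proper} if every color class is a matching, and a subgraph is \emph{rainbow} if its edges have distinct colors. The \emph{rainbow extremal number} $\ex^*(n,H)$ is the largest number of edges in a properly edge-colored $n$-vertex graph with no rainbow copy of $H$. Clearly, $\ex^*(n,H)\ge \ex(n,H)$.

Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV} proved that the two functions are asymptotically equal when $H$ is not bipartite. They also showed that $\ex^*(n,K_{s,t})=O(n^{2-1/s})$, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, and that $\ex^*(n,C_6)$ is larger than $\ex(n,C_6)$, but only by a constant factor. Their work left the following basic question open.

\begin{question}\label{q}
Is $\ex^*(n,H)=O(\ex(n,H))$ for every bipartite graph $H$?
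\end{question}

A positive answer would determine the order of $\ex(n,C_{2r})$ for all $r$, since $\ex^*(n,C_{2r})=\Omega(n^{1+1/r})$~\cite{KMSV}. There is also evidence for such an answer, as upper bounds for ordinary extremal numbers have repeatedly been extended to the rainbow setting. Most notably, improving on work of Das, Lee, and Sudakov~\cite{DLS}, Janzer~\cite{Jan1} proved that $\ex^*(n,C_{2r})=O(n^{1+1/r})$. We show that the answer is nevertheless negative.

\begin{theorem}\label{main}
There are a connected bipartite graph $H$ and a constant $c>0$ such that $\ex^*(n,H)\ge n^c\ex(n,H)$ for all sufficiently large $n$.
\end{theorem}

We construct an explicit graph $H_m$ for each large integer $m$ and prove two bounds, which together give Theorem~\ref{main}.

\begin{theorem}\label{lower}
If $m$ is sufficiently large, then $\ex^*(n,H_m)=\Omega(n^{3/2-1.6/m^2})$.
\end{theorem}

\begin{theorem}\label{upper}
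If $m$ is sufficiently large, then $\ex(n,H_m)=O(n^{3/2-1.7/m^2})$.
\end{theorem}

Our starting point is an idea of Conlon, Mulrenin, and Pohoata~\cite{CMP}. By counting cherries and applying the K\H{o}v\'ari--S\'os--Tur\'an theorem to an auxiliary intersection graph, they showed that dense subgraphs of Wenger's graphs~\cite{Wen} contain $8$-cycles, and indeed subdivisions of all bipartite graphs, spanned by two parallel classes. We use the exponent that this count produces. In a graph with degrees $n^{1/2-\delta}$ and small codegrees, it finds a subdivided $K_{m,m}$ on roughly an $n^{-2\delta m^2}$ proportion of all $2m$-tuples.

The graph $H_m$ consists of many such subdivisions, tied together so that in a projective plane they must be projectively equivalent. A plane with $n$ points has about $n^4$ projective transformations, but only about $n^3$ modulo those preserving a natural edge-coloring. This allows us to avoid rainbow copies once $2\delta m^2>3$. On the other hand, even in an arbitrary graph, $8$-cycles with sides in prescribed ``parallel classes'' provide about $n^{7/2}$ substitutes for these transformations. The pigeonhole principle then finds $H_m$ when $2\delta m^2<7/2$.

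\section{Proof of Theorem~\ref{lower}}

Throughout, $k=10^5$, $m$ is a sufficiently large constant, and $s=m-10^4$. We omit floors and ceilings.

We first build a graph which can stand in for an edge. A \emph{star} is a tuple $(h;v_1,\dots,v_4)$ with $h$ adjacent to each $v_i$. It is \emph{joined} to $(h';v_1',\dots,v_4')$ if each $v_iv_i'$ is an edge. A \emph{chain of length $r$} is a sequence of $r+1$ stars on $5(r+1)$ distinct vertices, each joined to the next.
\begin{itemize}
\item To form $F_1(x;y,z)$, take a chain of length $2(2k-1)$ from $(h;v_1,v_2,v_3,y)$ to $(h';v_1',v_2',v_3',z)$. Add new vertices $x,\ell_1,\ell_2,\ell_3$, with $\ell_i$ adjacent to $x$, $v_i$, and $v_i'$.
\item The graph $F_2$ is the union of $F_1(x;y,z)$ and $F_1(z;w,x)$, sharing only $x$ and $z$. Its \emph{ends} are the ordered pairs $(x,y)$ and $(z,w)$.
\item To form $F_3$, glue $24k-10$ copies of $F_2$ end to end, running from $(u,u')$ to $(w,w')$, and add a vertex $v$ adjacent to $w$ and $w'$. Its \emph{terminals} are $(u,v)$.
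\end{itemize}

Next, we build a graph which imitates a projective transformation. A \emph{chart} is a tuple of vertices $(L,A,A',B,B',L_1,L_2)$ with $L$ adjacent to $A,A',B,B'$. A \emph{track} consists of a chart and an $8$-cycle
\[
x\,\alpha\,z_1\,\alpha'\,x'\,\beta'\,z_2\,\beta,
\]
together with the edges $A\alpha$, $A'\alpha'$, $B\beta$, $B'\beta'$, $L_1z_1$, and $L_2z_2$. We call $x$ its \emph{source} and $x'$ its \emph{target}. Let $Q$ be the $47$-vertex graph formed by five tracks with a common chart. Its \emph{ends} are the $5$-tuple of sources and the $5$-tuple of targets. Both $Q$ and $F_2$ have an automorphism exchanging their ends.

A \emph{grid} is the $1$-subdivision of the graph with vertices $x_1,\dots,x_s,y_1,\dots,y_s$, called \emph{branch vertices}, and edges $x_iy_j$ for $i\ne j$. To form the graph $J$, take $20m$ disjoint grids and $2s$ further vertices, the \emph{roots}, labeled in the same way as the branch vertices. For each grid and each label $t\notin\{x_1,x_2,y_3,y_4\}$, connect the roots labeled $(x_1,x_2,y_3,y_4,t)$ to the corresponding tuple in the grid by $2k-1$ new copies of $Q$, glued end to end. The graph $J$ is connected and bipartite. Call the vertices on the side of the roots \emph{points} and the others \emph{lines}.

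Finally, $H=H_m$ is obtained from $J$ by replacing each edge $uv$ outside the grids, where $u$ is a line and $v$ is a point, with a new copy of $F_3$ having terminals $(u,v)$. The terminals lie on opposite sides of the bipartite graph $F_3$, so $H$ is also connected and bipartite.

\begin{lemma}\label{rigid}
Let $\Pi$ be the incidence graph of the projective plane over $\F_q$. For every copy of $H$ in $\Pi$ and each of its grids, some element of $\PGL_3(q)$ maps the roots to the corresponding branch vertices.
\end{lemma}

\begin{proof}
In a star of $\Pi$ with distinct vertices, $v_1,\dots,v_4$ are collinear points or concurrent lines, so they have a cross-ratio. The centers of consecutive stars in a chain are non-adjacent, since $\Pi$ is $C_4$-free. Hence, these stars are related by a perspectivity and have the same cross-ratio.

Consider a copy of $F_1(x;y,z)$, where by duality we may assume that $x$ is a point of the plane. As $x$ lies on neither $h$ nor $h'$, the quadruples of lines $(\ell_1,\ell_2,\ell_3,xy)$ and $(\ell_1,\ell_2,\ell_3,xz)$ have the same cross-ratio. Thus, $x,y,z$ are collinear. It follows that the two ends of a copy of $F_2$ have the same common neighbor, and so the terminals of a copy of $F_3$ are adjacent. A copy of $H$ therefore yields a copy of $J$, whose points we may assume are points of the plane.

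In a copy of $Q$, regard $L$ as the line at infinity. By $C_4$-freeness, the points of the five $8$-cycles are not on $L$, while $A,A'\notin L_1$ and $B,B'\notin L_2$. Let $f,f',g,g'$ be non-zero linear forms vanishing in the directions $A,A',B,B'$. On $L_1$, the form $f'$ is an invertible affine function $\phi_1$ of $f$. Likewise, $g'=\phi_2\circ g$ on $L_2$. Every track satisfies
\[
f'(x')=\phi_1(f(x)),\qquad g'(x')=\phi_2(g(x)).
\]
Since $A\ne B$ and $A'\ne B'$, a single invertible affine map takes the five sources to the five targets.

For each grid and each $t$, we thus have an element of $\PGL_3(q)$ which acts as required on the roots labeled $x_1,x_2,y_3,y_4,t$. The branch vertices $x_1,y_3,x_2,y_4$ form a quadrilateral with four distinct sides, so no three are collinear. Hence, this element does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take a prime $q=\Theta(\sqrt n)$ with $2q^2\le n$. Let $W\subseteq\Pi$ be the Wenger graph on two copies of $\F_q^2$ in which the point $(a,b)$ is adjacent to the line $(a',b')$ if $b+b'=aa'$. Give this edge the color $a+a'$. The coloring is proper and uses each color $q^2$ times. It is preserved by the $q^2$ maps
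\[
(a,b)\mapsto(a+\lambda,\,b-\lambda a+\mu),\qquad
(a',b')\mapsto(a'-\lambda,\,b'+\lambda a'-\lambda^2-\mu),
\]
which form a subgroup of $\PGL_3(q)$ of index at most $q^6$.

A grid in $\Pi$ is determined by its branch vertices. By Lemma~\ref{rigid}, the set of colors on the grids of a copy of $H$ in $W$ is therefore determined by the roots and one coset for each grid. There are $O(q^{4m}\cdot q^{6\cdot20m})=O(q^{124m})$ such sets. For a rainbow copy, the set has size $20m\cdot 2s(s-1)$.

Keep each color independently with probability $p=q^{-3.2/m^2}$. As $m$ is large, $p^{2s(s-1)}\le q^{-6.3}$, so a rainbow copy survives with probability $O(q^{124m-126m})=o(1)$. With probability $1-o(1)$, at least $pq^3/2=\Omega(n^{3/2-1.6/m^2})$ edges survive.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

Put $\delta=1.7/m^2$, $d=n^{1/2-\delta}$, and $M=4|V(H)|$. Asymptotic notation refers to $n\to\infty$ with $m$ fixed. The \emph{codegree} of two vertices is their number of common neighbors. A \emph{cherry} is an ordered path with two edges, and its codegree is that of its endpoints.

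Suppose that the theorem is false. We begin with a regularization in the style of Erd\H{o}s and Simonovits~\cite{ES}.

\begin{lemma}\label{reg}
For arbitrarily large $n$, there is an $H$-free bipartite graph $G$ with $n$ vertices, at least $3nd$ edges, and all non-zero degrees in $[d,\sqrt n]$, such that the following holds.
\begin{itemize}
\item[(S)] If $t\ge1$, $t^2\log^5n\le z\le n$, and $|S|\le z$, then fewer than $t^2\log^5n$ vertices have at least $z/t$ neighbors in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
There are arbitrarily large $n$ for which $C=\ex(n,H)/nd$ is at least $20$ and $\ex(v,H)\le Cv^{3/2-\delta}$ for all $v\le n$. Split an extremal graph into $1000$ equal parts, the first consisting of the vertices of largest degree. At most $1000C(n/500)^{3/2-\delta}\le Cnd/2$ edges meet the first part. Delete them, so that all degrees are at most $2000Cd$, and pass to a bipartite subgraph with at least $Cnd/4$ edges.

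Now keep each edge with probability $20/C$. By Chernoff's inequality and a union bound, with high probability there are at least $4nd$ edges, all degrees are $O(d)$, and every set $U$ spans at most $|U|^{3/2}\log^2n$ edges. Repeatedly isolating vertices of degree less than $d$ loses at most $nd$ edges.

If (S) failed, we could enlarge $S$ to size $z$ and take $r=t^2\log^5n$ of the offending vertices together with a random $r$-subset of $S$. These at most $2r$ vertices would span at least $r^2/2t>(2r)^{3/2}\log^2n$ edges on average.
\end{proof}

We fix such a graph $G$ for the rest of the section.

\subsection{A linking lemma}

We will often need to replace a short connection between two tuples by a longer one that avoids the vertices already used. A \emph{system} consists of at most $n^5$ \emph{states} and a finite probability space of \emph{steps}, each of positive probability, with a measure-preserving involution called reversal. Each step has a start state and an end state, which reversal exchanges. Each state $\sigma$ carries a set $V(\sigma)\subseteq V(G)$. Each step $e$ carries a set $V(e)$ of at most $50$ vertices, unchanged by reversal, which contains the sets of its start and end. The \emph{new} vertices of $e$ are those not in its start.

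The system is \emph{$\ve$-spread} if it has a reversal-invariant set of \emph{proper} steps, of probability at least $1-n^{-\ve}$, with two properties:
\begin{itemize}
\item the start and end of a proper step have disjoint vertex sets;
\item for every state $\sigma$ and vertex $u$, a step conditioned to start at $\sigma$ is proper and has $u$ as a new vertex with probability at most $n^{-\ve}$.
\end{itemize}
A \emph{random walk} begins with a random step, and each later step is conditioned to start where the previous one ended. Its law is invariant under reversal. A walk is \emph{clean} if its steps are proper, consecutive steps meet only in their common state, and other pairs of steps are vertex-disjoint. Two states are \emph{$r$-linked} if, for every set $X$ of at most $\log n$ vertices disjoint from both, some clean walk of length $r$ between them avoids $X$.

The proof of the next lemma is an adaptation of Janzer's method for finding cycles without conflicts~\cite{Jan1}, with the weighting of Kim, Lee, Liu, and Tran~\cite{KLLT}. Related replacement arguments appear in work of Gowers and Long~\cite{GL}.

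\begin{lemma}\label{link}
Fix $\ve\ge10^{-4}$ and $j\in\{1,2,3\}$. In an $\ve$-spread system, the first and last states of a random walk of length $j$ are $j(2k-1)$-linked with probability at least $1-n^{-\ve/4}$.
\end{lemma}

\begin{proof}
The walk is clean with probability $1-O(n^{-\ve})$. Call it \emph{blocked} if it is clean but its first and last states are not $j(2k-1)$-linked. If the lemma fails, blocked walks have total probability at least $\rho=n^{-\ve/4}/2$. For a blocked walk $f$, let $\mu(f)$ be its probability, $V(f)$ its vertex set, and $X(f)$ a set witnessing that it is blocked, chosen to be the same for $f$ and its reversal.

Let $\pi(\sigma)$ be the probability that a step starts at $\sigma$, and let $\mu(\sigma)$ be the total probability of the remaining blocked walks from $\sigma$. As long as some $\sigma$ has $0<\mu(\sigma)<\rho\pi(\sigma)/4$, discard these walks and their reversals. We lose at most $\rho/2$, so some walks remain. From now on, consider only these walks and the states with $\mu(\sigma)>0$. For $u\notin V(\sigma)$, the walks from $\sigma$ containing $u$ have total probability at most
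\begin{equation}\label{eq:spread}
jn^{-\ve}\pi(\sigma)\le24n^{-3\ve/4}\mu(\sigma).
\end{equation}

Give a walk $f$ from $\sigma$ to $\tau$ the weight $w(f)=\mu(f)/\sqrt{\mu(\sigma)\mu(\tau)}$, and extend $w$ multiplicatively to sequences of walks. Let $Z$ be the symmetric matrix whose $(\sigma,\tau)$ entry is the total weight of the walks from $\sigma$ to $\tau$. Then $h_i=\operatorname{tr}Z^i$ is the total weight of the closed sequences of $i$ walks. Since $Z$ has eigenvalue $1$, we have $h_{2k}\ge1$, and H\"older's inequality gives $h_{2k-2}\le n^{5/k}h_{2k}$.

Say that a closed sequence $(f_0,\dots,f_{2k-1})$ has a \emph{conflict} if some vertex of $f_0$ outside its last state lies in $V(f_i)\cup X(f_i)$ for some $1\le i\le k$. Let $f_0$ run from $\sigma$ to $\tau$ and $P=(f_1,\dots,f_k)$ from $\tau$ to $\omega$. Summing over the conflicting pairs $(f_0,P)$, the weight of the sequences with a conflict is $\sum w(f_0)w(P)Z^{k-1}(\omega,\sigma)$. By the Cauchy--Schwarz inequality, its square is at most
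\[
\left(\sum\frac{\mu(f_0)}{\mu(\tau)}\,w(P)Z^k(\tau,\omega)\right)
\left(\sum\frac{\mu(f_0)}{\mu(\sigma)}\,w(P)\frac{Z^{k-1}(\omega,\sigma)^2}{Z^k(\tau,\omega)}\right)
\le O(n^{-3\ve/4}\log n)\,h_{2k}\cdot h_{2k-2}.
\]
Here we bounded the first factor by applying \eqref{eq:spread} at $\tau$, and the second by summing over all pairs $(f_0,P)$. As $5/k\le\ve/2$, the sequences with a conflict have weight $o(h_{2k})$. Hence, some closed sequence has no conflict in any of its rotations or reversals.

In this sequence, suppose that $u\in V(f_i)$ lies in $V(f_{i+t})\cup X(f_{i+t})$, where $1\le t\le k$. Then $u$ is in the first state of $f_{i+1}$, and so not in its last state. This forces $t=1$ and $u\notin X(f_{i+1})$. The same holds in the other direction. Thus, $f_1,\dots,f_{2k-1}$ form a clean walk between the first and last states of $f_0$ which avoids $X(f_0)$, a contradiction.
\end{proof}

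\subsection{Virtual edges}

Call an ordered pair $(u,v)$ \emph{virtual} if, for every set $X$ of at most $|V(H)|$ vertices, $G$ contains a copy of $F_3$ with terminals $(u,v)$ whose other vertices avoid $X$. Adding such copies one at a time shows that
\begin{itemize}
\item[($*$)] there is no injection $V(J)\to V(G)$ taking the edges of the grids to edges and all other edges $uv$, with $u$ a line, to virtual pairs.
\end{itemize}
In particular, there are no sets $P,\Lambda$ of size at least $|V(H)|$ such that all pairs in $P\times\Lambda$ are virtual and $\Lambda$ contains the branch vertices of $20m$ disjoint grids.

We find virtual pairs from a random sequence $(h,y,\ell,x)$ of successively adjacent vertices. As in~\cite{Jan2}, we distinguish two cases according to the number of $4$-cycles, which we count as ordered quadruples.
\begin{itemize}
\item[(I)] There are fewer than $n^{2.14}$ $4$-cycles, and we are given a set $\mathcal F$ of at least $n^{2-a}$ cherries, closed under reversal, where $a\le0.001$. Choose $(y,\ell,x)\in\mathcal F$ uniformly and then $h\in N(y)$ uniformly. Put
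\[
T=n^{0.15},\qquad N=n^2,\qquad \nu=n^{-5/2+a+\delta},\qquad R=\sqrt n\,T^3.
\]
\item[(II)] There are at least $n^{2.14}$ $4$-cycles. Let $(h,y,\ell,x)$ be a uniformly random one. Put
\[
T=n^{0.255},\qquad N=n^{3/2},\qquad \nu=n^{-2.14},\qquad R=T^4.
\]
\end{itemize}
In both cases, each outcome has probability at most $\nu$, the pair $(h,x)$ takes at most $N$ values, and the law of $(y,\ell,x)$ is invariant under reversal.

Call an outcome \emph{regular} if it is a path, both its cherries have codegree at most $T$, and, in case (II), the codegree of $x$ and $y$ is at least $n^{0.1}$. This fails with probability $O(n^{-0.008})$. Indeed, in case (I), only $O(n^{1.99})$ cherries have codegree greater than $T$, and each lies in at most $2\sqrt n$ outcomes. In case (II), at most $n^{2.1}$ outcomes violate the lower bound. Moreover, (S) shows that each vertex has codegree at least $\sqrt n/t$ with fewer than $t^2\log^5n$ others whenever $1\le t\le n^{0.245}$. Summing dyadically, $O(n^2\log^6n)$ outcomes violate the upper bound.

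Now sample $(h,x)$ and then four conditionally independent outcomes $(h,y_i,\ell_i,x)$. We call the resulting pair of joined stars a \emph{theta}, with \emph{outer star} $(h;y_1,\dots,y_4)$ and \emph{inner star} $(x;\ell_1,\dots,\ell_4)$. Put $\eta=n^{-0.004}$. The theta is \emph{proper} if its four paths are regular and internally disjoint, its pair $(h,x)$ has probability at least $\eta/N$, and each of its stars has probability at least $\eta/n^3$.

Given such a pair $(h,x)$, an outcome is regular and has a prescribed internal vertex with probability $O(T\nu N/\eta)=O(n^{-0.1})$. Since there are at most $n^3$ stars, the theta is proper with probability $1-O(n^{-0.004})$. We also have the following bounds for every vertex $u$.
\begin{itemize}
\item[(T1)] Given $(y_4,\ell_4,x)$, the theta is proper and has $u$ among its other seven vertices with probability $O(n^{-0.1})$.
\item[(T2)] Given either star, the theta is proper and has $u$ in the other star with probability $O(R\nu^4N^3n^3/\eta^4)=O(n^{-0.02})$.
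\end{itemize}
For (T1), combine the preceding bound with the fact that $h$ is uniform on a set of size $\Omega(n^{0.1})$ whenever a proper theta is possible. For (T2), note that each proper theta has probability at most $\nu^4(N/\eta)^3$, so it suffices to show that $O(R)$ of them contain the given star and $u$. If $u$ is the other center, there are at most $T^4$. Otherwise, there are at most $\sqrt n$ choices for that center in case (I), at most $T$ in case (II), and then $O(T^3)$ choices for the rest.

Thetas, oriented at random, therefore form a $0.003$-spread system whose states are stars, marked as inner or outer. By Lemma~\ref{link}, two outer stars which are conditionally independent given the inner star are $2(2k-1)$-linked with probability $1-O(n^{-0.00075})$. Note that a clean walk in this system is a chain.

We use this to define the \emph{pair system}, whose states are ordered pairs of vertices. First sample a cherry $(z,\ell,x)$ with the law of $(y,\ell,x)$ above. Sample a theta conditioned on $(y_4,\ell_4,x)$ being this cherry. Given its inner star, independently sample a second outer star, and call its fourth leaf $y$. Then, independently given the cherry, do the same with $x$ and $z$ exchanged, obtaining $w$ in place of $y$. The result is a step from $(x,y)$ to $(z,w)$ with \emph{hidden vertex} $\ell$. Its vertex set consists of the vertices of the six stars other than $\ell$, and reversal exchanges the two halves.

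The step is proper if its four thetas are proper, the two outer stars in each half are $2(2k-1)$-linked, and no vertices coincide except as prescribed. A proper step extends to a copy of $F_2$ by adding two chains, whose other vertices can avoid any bounded set.

Given $(x,y)$ and $\ell$, we can reveal the step in four stages: the theta containing $y$, the other outer star of that half, the theta with inner center $z$ containing $x$, and the final outer star. The bounds (T1), (T2), (T1), and (T2) apply in turn. They control both accidental coincidences and the appearance of any prescribed vertex, so the pair system is $10^{-4}$-spread.

Call a proper step from $\sigma$ to $\tau$ \emph{good} if, with probability at least $0.9$, independent random steps from $\sigma$ and $\tau$ are proper and have $3(2k-1)$-linked ends. By Lemma~\ref{link}, a random step is good with probability $1-o(1)$. Call a good step from $\sigma$ to $(z,w)$ with hidden vertex $\ell$ \emph{excellent} if, for every set $X$ of at most $M$ vertices, there are
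\begin{itemize}
\item a good step from $\sigma$ to some $(z,w')$ with $w'\notin X$, and
\item a good step from $\sigma$ with hidden vertex $\ell$ whose end avoids $X$.
\end{itemize}
A random step is excellent with probability $1-o(1)$. Indeed, outside an event of probability $o(1)$, its conditional probability of being good is at least $1/2$, both given $(\sigma,\ell,z)$ and given $(\sigma,\ell)$. By (T2), the requirements involving $X$ reduce these probabilities by $o(1)$.

\begin{lemma}\label{virtual}
Let $e_1,e_2$ be excellent steps whose starts are equal or are joined by a walk of two good steps. If $e_1$ ends at a pair with first entry $u$ and $e_2$ has hidden vertex $v$, then $(u,v)$ is virtual.
\end{lemma}

\begin{proof}
Equal starts are also joined by two good steps, namely, $e_1$ and its reversal. Let $|X|\le|V(H)|$. By excellence, there is a walk $\sigma_0,\dots,\sigma_4$ along good steps such that $\sigma_0=(u,u')$ with $u'\notin X$, while $\sigma_4$ consists of two neighbors of $v$ outside $X\cup\{u,u'\}$. All these states lie on the side of $G$ opposite to $v$.

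Take an independent random step $f_i$ from each $\sigma_i$, ending at $\tau_i$. With probability at least $0.6-o(1)$, all five are proper, consecutive $\tau_i$ are $3(2k-1)$-linked, and the sets of new vertices are pairwise disjoint and avoid $X$, $v$, $\sigma_0$, and $\sigma_4$. Follow $f_0$, then four successively chosen clean walks through $\tau_0,\dots,\tau_4$, and then the reversal of $f_4$. This gives a clean walk of length $2+12(2k-1)=24k-10$ avoiding $v$ and $X\setminus\{u\}$. Extending its steps to copies of $F_2$ and adding $v$ gives the required $F_3$.
\end{proof}

\subsection{Codegrees and grids}

The next three lemmas show that large codegrees are rare. When we use case (I) with $\mathcal F$ the set of all cherries of codegree at least some number that is at least $M$, or when we use case (II), we say that the pair system is \emph{heavy}. In a heavy system, the hidden vertex of a step from $(x,y)$ is uniform among the common neighbors of $x$ and $y$.

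\begin{lemma}\label{heavy}
In a heavy system, the two hidden vertices of a random walk of length two are distinct and have codegree less than $M$ with probability $\Omega(1)$. Consequently:
\begin{itemize}
\item[(a)] $G$ has fewer than $n^{2.14}$ $4$-cycles;
\item[(b)] for fixed $0<a\le0.001$, fewer than $n^{2-a}$ cherries have codegree at least $n^{2a}$.
\end{itemize}
\end{lemma}

\begin{proof}
With probability $1-o(1)$, the middle state $(x,y)$ has codegree at least $M$ and a step from it is excellent with conditional probability at least $1/2$. Fix such a state. Let $\Lambda$ be the set of hidden vertices of the excellent steps from it, and let $P$ be the set of first entries of their ends. Then $\Lambda$ contains at least half of the common neighbors of $x$ and $y$. Also, $|P|\ge M$ by spreadness, and all pairs in $P\times\Lambda$ are virtual by Lemma~\ref{virtual}.

If $M/4$ vertices of $\Lambda$ had pairwise codegrees at least $M$, we could greedily build $20m$ disjoint grids on them, contradicting ($*$). By Tur\'an's theorem, at least $4|\Lambda|^2/M-|\Lambda|\ge2|\Lambda|^2/M$ ordered pairs of distinct vertices of $\Lambda$ have codegree less than $M$. The two hidden vertices are independent given $(x,y)$, so the first assertion follows.

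There are at most $M^2n^2$ ways to choose two such hidden vertices and a middle state. If (a) failed, each choice would have probability at most $n^{-2.14}$ in case (II). If (b) failed, each would have probability at most $n^{a-2}\cdot n^{-2a}$ in case (I), with $\mathcal F$ the set of cherries in question. Both conclusions contradict the first assertion.
\end{proof}

We now come to the count behind the argument of~\cite{CMP}. For related counts of subdivisions, see Conlon and Lee~\cite{CL}. If $U$ is a set of at least $2n/d$ non-isolated vertices, then, by convexity, the number of cherries with both endpoints in $U$ is
\begin{equation}\label{cherries}
\sum_v|N(v)\cap U|\bigl(|N(v)\cap U|-1\bigr)\ge\frac{d^2|U|^2}{2n}=\frac12n^{-2\delta}|U|^2.
\end{equation}
Let $Y$ be the $1$-subdivision of $K_{m,m}$.

\begin{lemma}\label{grids}
Suppose that at least $p|U|^2$ ordered pairs of distinct vertices of $U$ have a common neighbor, where $p$ and $|U|/n$ are at least $n^{-10^4\delta}$. Let $\mathcal B$ be a set of at most $n^{4.999}$ $5$-tuples. Then at least $p^{m^2}n^{2m-0.001}$ tuples in $U^{2m}$ are the branch vertices of a copy of $Y$ in which
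\begin{itemize}
\item no five distinct branch vertices form a tuple in $\mathcal B$, and
\item any two neighbors in $Y$ of a branch vertex have codegree less than $n^{2\cdot10^{-6}}$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Form the auxiliary graph on $U$ whose edges are the pairs with a common neighbor, and fix one common neighbor for each edge. In this graph, a random tuple in $U^m$ has at least $p^m|U|$ common neighbors on average. With $\gamma=p^m/2$, at least $\gamma|U|^m$ tuples therefore have at least $\gamma|U|$ common neighbors. Choose one of these tuples uniformly, and then choose $m$ of its common neighbors independently. Each outcome has probability at most $\gamma^{-m-1}|U|^{-2m}$. Any five coordinates take prescribed values with probability at most $\gamma^{-6}|U|^{-5}\le n^{-5+10^{-7}}$, since $m\delta$ is as small as we like.

Add to $\mathcal B$ all $5$-tuples with a repeated entry or with three entries having a common neighbor in $G$. Also add those with entries $x,y,y'$ such that the vertices fixed for $xy$ and $xy'$ are distinct and have codegree at least $n^{2\cdot10^{-6}}$. By Lemma~\ref{heavy}(b) and the degree bound, the enlarged set has size $O(n^{5-10^{-6}})$. Hence, with probability $1-o(1)$, no five coordinates form a tuple in this set. Each such outcome, with the fixed common neighbors, gives a copy of $Y$ as required. Their number is at least $\gamma^{m+1}|U|^{2m}/2\ge p^{m^2}n^{2m-0.001}$.
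\end{proof}

\begin{lemma}\label{light}
Fewer than $n^{2-50\delta}$ cherries have codegree at least $M$.
\end{lemma}

\begin{proof}
Otherwise, use case (I) with these cherries and $a=50\delta$. Call a theta \emph{sharp} if it meets the definition of a proper theta with $T=n^{200\delta}$ and $\eta=n^{-\delta}$ instead. Lemma~\ref{heavy}(b), applied with $100\delta$, shows that a theta is sharp with probability $1-o(1)$. For sharp thetas, the proof of (T2) gives the bound $O(n^{-1/2+808\delta})$. Applying this twice, a step with given start and hidden vertex has four sharp thetas and a prescribed end with probability $O(n^{-1+1616\delta})$.

By Lemma~\ref{heavy}, a random walk $(e_1,e_2)$ has the following properties with probability $\Omega(1)$: both steps are excellent, the thetas of $e_1$ are sharp, and the hidden vertices are distinct with codegree less than $M$. Fix the start and hidden vertex of $e_1$ so that this event still has probability $\Omega(1)$. Let $\Lambda$ and $P$ be the sets of values taken on this event by the hidden vertex of $e_2$ and by the first entry of its end. As before, $|P|\ge M$ and all pairs in $P\times\Lambda$ are virtual. Each vertex of $\Lambda$ is compatible with at most $M^2$ middle states, so $|\Lambda|\ge n^{1-1700\delta}$.

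By \eqref{cherries} and Lemma~\ref{heavy}(b), applied with $3500\delta$, at least $n^{-7003\delta}|\Lambda|^2$ ordered pairs in $\Lambda$ have a common neighbor. Apply Lemma~\ref{grids} repeatedly, each time letting $\mathcal B$ consist of the tuples with an entry equal or adjacent to a vertex already used. We obtain $20m$ disjoint grids with branch vertices in $\Lambda$, contradicting ($*$).
\end{proof}

\subsection{Finding many charts}

Fewer than $n^{1.4996}$ ordered pairs of adjacent vertices fail to be virtual. Otherwise, by convexity, at least $n^{1.999}$ cherries $(y,\ell,x)$ would have neither $(y,\ell)$ nor $(x,\ell)$ virtual. Using these in case (I) and applying Lemma~\ref{virtual} with $e_1=e_2$ gives a contradiction.

We may therefore pass to a subgraph $G'$ with at least $nd$ edges and all non-zero degrees at least $d$, whose edges are virtual in both orders. All charts and tracks below lie in $G'$, though codegrees are still measured in $G$. Call a walk with two edges \emph{light} if its endpoints are distinct and have codegree less than $M$. By Lemma~\ref{light}, only $O(n^{2-50\delta})$ such walks are not light. The endpoints of a light walk leave $O(1)$ choices for its middle vertex.

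\begin{lemma}\label{tracks}
There are $\Omega(n^{6-18\delta})$ tracks with distinct vertices in which the walks
\[
LA\alpha,\quad A\alpha x,\quad \alpha x\beta,\quad A\alpha z_1,\quad
\alpha z_1\alpha',\quad ALA',\quad \alpha z_1L_1
\]
are light, as are their images under the symmetries exchanging primed with unprimed letters and $(A,A',\alpha,\alpha',z_1,L_1)$ with $(B,B',\beta,\beta',z_2,L_2)$.
\end{lemma}

\begin{proof}
We allow vertices to coincide until the last paragraph. There are $\Omega(n^{5/2-3\delta})$ walks $LA\alpha x$ with $LA\alpha$ and $A\alpha x$ light. By the Cauchy--Schwarz inequality, there are $\Omega(n^{3-6\delta})$ pairs $LA\alpha x$, $LB\beta x$ of them. Each walk $\alpha x\beta$ lies in $O(n)$ pairs, so we may require it to be light. Adding $z_1\in N(\alpha)$ and $z_2\in N(\beta)$ gives $\Omega(n^{4-8\delta})$ configurations. Each walk $A\alpha z_1$ or $B\beta z_2$ lies in $O(n^2)$ of them, so these too may be required to be light. Pairing configurations with the same $(L,z_1,z_2)$ and adding $L_1,L_2$ gives $\Omega(n^{6-18\delta})$ tracks satisfying the first four conditions and their images.

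Given the hexagon $LA\alpha z_1\alpha'A'$, such a track is determined up to $O(1)$ possibilities by choosing $x,B,z_2,B',L_1,L_2$, each among the neighbors of a known vertex. So each hexagon lies in $O(n^3)$ tracks, or in $O(n^{5/2})$ if $L_1$ is given. There are $O(n)$ hexagons through a given walk $\alpha z_1\alpha'$ or $ALA'$, and $O(n^{3/2})$ through a given edge $\alpha z_1$. Thus, a walk in any of the last three listed positions lies in $O(n^4)$ tracks. By symmetry, imposing the remaining conditions loses $O(n^{6-50\delta})$ tracks.

Both $LA\alpha z_1\alpha'A'$ and $LB\beta z_2\beta'B'$ now have distinct vertices. Given the first hexagon, for which there are $O(n^3)$ choices, we can now also determine the track up to $O(1)$ possibilities by choosing $x,\beta,x',\beta',L_1,L_2$ as neighbors of known vertices. Every vertex outside the hexagon appears in one of our two lists. Hence, it coincides with a vertex of the hexagon in only $O(n^{11/2})$ tracks. The same bound holds for the second hexagon and for the coincidences $x=x'$ and $L_1=L_2$, which covers all cases.
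\end{proof}

Number the common neighbors of each pair of vertices. Losing a factor of at most $M^2$, we may assume that the number of $\alpha$ for the pair $(A,x)$ and that of $\beta$ for $(B,x)$ are the same in all our tracks. So these pairs determine $\alpha$ and $\beta$.

There are at most $n^5$ charts. For a given chart, each vertex is the source or target of $O(1)$ tracks and lies on the $8$-cycle of $O(\sqrt n)$ tracks. Hence, for $\Omega(n^{5-18\delta})$ charts, which we call \emph{rich}, we can select $n^{1-19\delta}$ tracks with distinct sources and distinct targets. We identify a rich chart with the partial injection $\varphi$ taking these sources to their targets, and write $U_\varphi$ for its image.

Choose a uniformly random rich chart and five of its selected tracks independently. Oriented at random, this is a step between two $5$-tuples. Call it proper if its $47$ vertices are distinct and both its states occur as starts with probability at least $n^{-5.1}$. This holds with probability $1-O(n^{-0.1})$.

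A given start and a given new vertex $u$ occur in $O(n^{9/2})$ steps. Indeed, the chart and the start leave $O(1)$ possibilities. Unless $u$ belongs to the end, it is equal or adjacent to a vertex of the chart, which leaves $O(n^{9/2})$ charts. If $u$ belongs to the end, then we know both $x$ and $x'$ in some track. Choosing the chart apart from $L_1$, in at most $n^4$ ways, leaves $O(1)$ choices for $\alpha,\alpha',z_1$ and at most $\sqrt n$ for $L_1$.

Each step has probability $O(n^{-10+113\delta})$, so this system is $0.01$-spread. By Lemma~\ref{link} and Markov's inequality, at least $n^{5-19\delta}$ rich charts $\varphi$ have the following property:
\begin{itemize}
\item[(L)] all but at most $n^{4.998}$ tuples in $U_\varphi^5$ are $(2k-1)$-linked to their preimages under $\varphi$.
\end{itemize}

\begin{lemma}\label{charts}
There is a set $\Phi$ of rich charts satisfying \emph{(L)}, with $n^{3.459}\le|\Phi|\le n^{3.5}$, any two of which agree at only $O(n^{0.999})$ vertices.
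\end{lemma}

\begin{proof}
The \emph{halves} of a rich chart are $(L,A,A',L_1)$ and $(L,B,B',L_2)$. A \emph{thread} of a half $(L,A,A',L_1)$ is a path $\alpha z\alpha'$ for which $A\alpha z$, $\alpha zL_1$, $\alpha z\alpha'$, $L_1z\alpha'$, and $z\alpha'A'$ are light walks. Every vertex lies on $O(1)$ threads of a given half, and there are $O(\sqrt n)$ threads in all. Call two vertices, possibly equal, \emph{close} if they have at least $n^{0.499}$ common neighbors. By (S), each vertex is close to at most $n^{0.002}\log^5n$ vertices.

Say that two distinct halves with the same second entry \emph{clash} if at least $n^{0.499}$ vertices $\alpha$ begin a thread $\alpha z\alpha'$ of the first and a thread $\alpha\tilde z\tilde\alpha'$ of the second with $\alpha'$ close to $\tilde\alpha'$. Given the first half, both $\tilde\alpha'$ and $\tilde z$ are confined to sets of size $n^{0.503}$. The third and fourth entries of a clashing half each have $\Omega(n^{0.499})$ neighbors in one of these sets. By (S), there are at most $n^{0.009}$ choices for each, and then $O(1)$ choices for the first entry. We can therefore color the halves with $n^{0.02}$ colors so that clashing halves receive different colors.

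Among the charts satisfying (L), keep those with the most popular value of $A$. For each $L$, keep only those with the most popular value of $B$. Finally, keep those with the most popular pair of colors. The resulting set $\Phi$ has at least $n^{3.46-19\delta}$ members, and at most $n^{3/2}\cdot n^2$.

Take two distinct charts in $\Phi$. If their first halves are equal, then they have the same $L$ and hence the same $B$. So either their first halves or their second halves are distinct, have the same second entry, and do not clash. By symmetry, suppose that it is the first halves. If both charts send $x$ to $x'$, then the two tracks use the same $\alpha$, and $x'$ is a common neighbor of the corresponding $\alpha'$ and $\tilde\alpha'$. Close pairs account for $O(n^{0.499}\cdot\sqrt n)$ values of $x'$, and the other pairs for $O(\sqrt n\cdot n^{0.499})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
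Let $\varphi\in\Phi$. By \eqref{cherries}, there are $\Omega(n^{2-40\delta})$ cherries with endpoints in $U_\varphi$, and by Lemma~\ref{light} almost all are light. We may thus apply Lemma~\ref{grids} with $p=\Omega(n^{-2\delta})$ and with $\mathcal B$ the set of exceptions to (L). Since $2\delta m^2=3.4$, we obtain $\Omega(n^{2m-3.401})$ copies of $Y$ with different tuples of branch vertices.

Discard a copy if some other chart in $\Phi$ agrees with $\varphi$ at the preimages of $10^4$ of its branch vertices. By Lemma~\ref{charts}, this removes only $O(n^{3.5}\cdot n^{2m-10})$ copies. Now sum over $\varphi\in\Phi$. There are at most $n^{2m}$ possible preimages for the tuple of branch vertices, so one tuple $\mathbf r$ arises from at least $n^{0.05}$ charts. Let $\mathcal Y$ be the corresponding set of embeddings of $Y$. Any two of them agree on fewer than $10^4$ branch vertices.

Let $C$ be a constant which is large in terms of $m$. Choose a largest set $K\subseteq V(Y)$ on which some subfamily $\mathcal Y'$ of at least $C^{-|K|}|\mathcal Y|$ embeddings all agree. By maximality, each vertex outside $K$ is sent to any given vertex by less than a $1/C$ proportion of $\mathcal Y'$. We can therefore greedily choose $20m$ members of $\mathcal Y'$ whose images of $V(Y)\setminus K$ are disjoint from one another and from $\mathbf r$.

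A branch vertex which lies in $K$, or has two neighbors in $K$, takes at most $n^{2\cdot10^{-6}}$ values on $\mathcal Y'$. There are fewer than $10^4$ such vertices, as otherwise $|\mathcal Y'|\le n^{0.02}$. Delete $10^4$ branch vertices from each side of $K_{m,m}$, including all of these. The edges of the remaining $K_{s,s}$ whose subdividing vertices lie in $K$ form a matching. Extending it to a perfect matching shows that $Y-K$ contains a grid.

We now have $20m$ disjoint grids in $G$, and we take the corresponding entries of $\mathbf r$ as roots. Every five branch vertices of each grid are $(2k-1)$-linked to the corresponding roots. Hence, we can add the required strings of copies of $Q$ one at a time, avoiding the vertices already used. All their edges lie in $G'$ and so are virtual. This contradicts ($*$).
\end{proof}

\section{Concluding remarks}

The colored graph in Theorem~\ref{lower} resembles the construction of~\cite{KMSV} for even cycles, in that a large group of automorphisms preserves every color. This symmetry is what creates the gap. It supplies many projectively equivalent grids, as Theorem~\ref{upper} says it must, but these grids repeat the same colors.

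Theorem~\ref{main} rules out a general method for turning rainbow lower bounds into ordinary ones, even with a loss of $n^{o(1)}$. However, $H$ is enormous and the constant $c$ is tiny, and the argument says nothing about even cycles. It would be interesting to find a small example and to know how far apart the two exponents can be. For $C_8$, Question~\ref{q} is equivalent to asking whether $\ex(n,C_8)=\Omega(n^{5/4})$.

\end{document}
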